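\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{bew}{\begin{proof}[\bfseries Proof]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iTo}{\int_0^T\!\!\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{The sharp threshold for mass collapse in the three- and four-dimensional
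parabolic-elliptic Keller--Segel system with singular sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} This work concerns the Neumann problem for
\[
u_t=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big),\qquad 0=\Delta v-v+u
\]
in smoothly bounded domains $\Omega\subset\R^n$. For $n\in\{3,4\}$ we show that the value
of $\chi$ separating global weak solvability from the collapse of mass is the Sobolev
exponent $\frac{n+2}{n-2}$. If $\chi<\frac{n+2}{n-2}$, all nontrivial nonnegative
continuous initial data admit a global mass-preserving weak solution, without any
assumption of symmetry or convexity. If $\chi>\frac{n+2}{n-2}$ and $\Omega$ is a ball, then
for all sufficiently concentrated radial data the classical solution blows up, no global
radial weak solution exists, and the solutions of the regularized problems develop a Dirac
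mass in the limit. For $n\ge5$ we obtain global weak solutions whenever
$\chi<\frac{n(n+2)}{(n-1)^2}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The model of Keller and Segel (\cite{KS70}) describes cells of density $u$ which diffuse
and move up the gradient of a signal $v$ that they produce themselves. A basic question
about any of its variants is whether this attraction can gather a positive fraction of the
population in a single point. We study this question for the system
\begin{align}\label{KS}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big),&x\in\Omega,\ t>0,\\[2pt]
0=\Delta v-v+u,&x\in\Omega,\ t>0,\\[2pt]
\partial_\nu u=\partial_\nu v=0,&x\in\pom,\ t>0,\\[2pt]
u(x,0)=u_0(x),&x\in\Omega,
\end{array}\right.
\end{align}
in which the cells respond to $\ln v$, as suggested by the Weber--Fechner law. Here
$\Omega\subset\R^n$ is a bounded domain with smooth boundary, $\chi>0$, and
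\begin{align}\label{IR}
u_0\in C^0(\bom),\qquad u_0\ge0,\qquad \mu:=\io u_0>0 .
\end{align}
Positive multiples of solutions are again solutions. Hence there is no critical mass, and
one looks for a critical value of $\chi$ instead.

We first recall what is known about classical solutions. For $n=2$ they are global and
bounded for every $\chi>0$ (\cite{NS98} in the radial case, \cite{FS16} in general). For
$n\ge3$ the same holds if $\chi<\frac2n$ (\cite{FWY15}, see also \cite{Bi99}), and this
range was slightly enlarged in \cite{Ku25}. In the opposite direction, Nagai and Senba
(\cite{NS98}) used a moment argument to find radial solutions which blow up in finite time
when $n\ge3$ and $\chi>\frac{2n}{n-2}$.

Weaker notions of solution have been used to explore the gap between these results. Black
(\cite{Bl20}) considered the regularized problems
\begin{align}\label{KSe}
\left\{\begin{array}{ll}
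u_{\eps t}=\Delta\ue-\chi\nabla\cdot\big(\frac{\ue}{(1+\eps\ue)\ve}\nabla\ve\big),&x\in\Omega,\ t>0,\\[2pt]
0=\Delta\ve-\ve+\ue,&x\in\Omega,\ t>0,\\[2pt]
\partial_\nu\ue=\partial_\nu\ve=0,&x\in\pom,\ t>0,\\[2pt]
\ue(x,0)=u_0(x),&x\in\Omega,
\end{array}\right.
\end{align}
for $\eps\in(0,1)$. He proved that the $\ue$ are uniformly integrable on bounded time
intervals if $\chi<\frac n{n-2}$, and that their limits are mass-preserving generalized
solutions, for which the first equation is replaced by an inequality for $u^p$ with some
$p\in(0,1)$. Under restrictions on $\chi$, global weak solutions and, for $n\in\{3,4\}$,
their eventual smoothness were studied by Ahn, Kang and Lee (\cite{AKL19}). The number
$\frac n{n-2}$ also occurs in results on fully parabolic versions of \eqref{KS}
(\cite{LW17}, \cite{FS18}), which has made it a natural candidate for the critical value.
In the fully parabolic case generalized supersolutions exist for all $\chi>0$
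(\cite{Zh18}), but they involve a defect measure, and so leave open whether mass
concentrates.

\medskip
\noindent\textbf{Main results.} We determine the critical value for the collapse of mass in
\eqref{KS} in dimensions three and four. It equals $5$ and $3$, respectively, and thus lies
strictly between $\frac n{n-2}$ and $\frac{2n}{n-2}$. The existence part provides solutions
in the usual weak sense, and it goes beyond $\frac n{n-2}$ in every dimension $n\ge3$.

\begin{theorem}\label{th:ex}
Let $n\ge3$, let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, and let
\begin{align}\label{chi}
0<\chi<\begin{cases}\dfrac{n+2}{n-2}&\text{if }n\in\{3,4\},\\[8pt]
\dfrac{n(n+2)}{(n-1)^2}&\text{if }n\ge5.\end{cases}
\end{align}
Then for every $u_0$ as in \eqref{IR} the problem \eqref{KS} has a global weak solution
$(u,v)$ in the sense of Definition \ref{def:weak}, and $\io u(\cdot,t)=\io u_0$ for a.e.\
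$t>0$. More precisely, every sequence $\eps_j\searrow0$ has a subsequence along which
$(\ue,\ve)$ converges in $L^1_{loc}(\bom\times[0,\infty))$ to such a solution. If $\Omega$
is a ball and $u_0$ is radial, then these solutions are radial.
\end{theorem}

For $n\in\{3,4\}$ this statement fails for every $\chi>\frac{n+2}{n-2}$.

\begin{theorem}\label{th:col}
Let $n\in\{3,4\}$, $\Omega=B_R(0)\subset\R^n$ and
\[
\chi>\frac{n+2}{n-2}.
\]
There are $\kappa>0$ and $T_0>0$, depending only on $n$, $R$ and $\chi$, with the following
property. If $T\in(0,T_0]$ and if $u_0$ is radial and satisfies \eqref{IR} as well as
\begin{align}\label{conc}
\io|x|^2u_0\le\kappa T\io u_0,
\end{align}
then:
\begin{enumerate}
\item[(i)] The problem \eqref{KS} has no radial weak solution in $\Omega\times(0,T)$. In
particular, its classical solution blows up before time $T$.
\item[(ii)] Every sequence $\eps_j\searrow0$ has a subsequence along which
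\[
\ue(\cdot,t)\overset{\star}{\rightharpoonup}\theta(t)\delta_0+u(\cdot,t)
\quad\text{in }(C^0(\bom))^*\text{ for all }t\in[0,T],
\]
where $0\le u(\cdot,t)\in L^1(\Omega)$, $\theta\ge0$ and
$\frac1T\int_0^T\theta(t)\dd t\ge\kappa\io u_0$.
\end{enumerate}
\end{theorem}

In particular, the blow-up condition of \cite{NS98} is lowered from $\chi>6$ to $\chi>5$
for $n=3$, and from $\chi>4$ to $\chi>3$ for $n=4$. We do not treat the borderline case
$\chi=\frac{n+2}{n-2}$, and we do not claim that \eqref{chi} is optimal for $n\ge5$. We also
leave open whether the solutions in Theorem \ref{th:ex} are smooth, and whether the data in
Theorem \ref{th:col} admit nonradial weak solutions.

The role of the Sobolev exponent is explained by the pair
\begin{align}\label{bubble}
v(x)=(1+|x|^2)^{-\frac{n-2}2},\qquad u=-\Delta v=n(n-2)v^{\frac{n+2}{n-2}} .
\end{align}
For $\chi=\frac{n+2}{n-2}$ this is a steady state of finite mass for the system in $\R^n$
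without the term $-v$. Both proofs therefore need estimates which lose nothing on
\eqref{bubble}. For Theorem \ref{th:ex} with $n=3$, the relevant estimate is a version for
bounded domains of
\begin{align}\label{model}
3\int u^{\frac45}\frac{|\nabla v|^2}{v^2}\le\int\frac{u^{\frac95}}v,\qquad u=-\Delta v\ge0,
\end{align}
in which \eqref{bubble} gives equality. To obtain it we factorize $1-\Delta$ by means of a
Dirac operator. Hijazi's inequality from conformal geometry (\cite{Hi86}) gives one weighted
bound for the resolvent of this operator, duality gives a second one, and the weights in
\eqref{model} arise by interpolation between the two. For Theorem \ref{th:col} we replace
the moment of \cite{NS98} by a nonlinear functional of the cumulated mass which is adapted
to \eqref{bubble}.

\section{Weak solution concept}\label{sec:weak}

We use the following standard notion.

\begin{definition}\label{def:weak}
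Let $T\in(0,\infty]$. A pair of functions $u,v\in L^1_{loc}([0,T);W^{1,1}(\Omega))$ with
$u\ge0$ and $v>0$ a.e.\ is called a weak solution of \eqref{KS} in $\Omega\times(0,T)$ if
$\frac uv\nabla v\in L^1_{loc}(\bom\times[0,T))$ and
\begin{align}
\iTo u\varphi_t+\io u_0\varphi(\cdot,0)&=\iTo\Big(\nabla u-\chi\frac uv\nabla v\Big)\cdot\nabla\varphi,\label{weak1}\\
\iTo\nabla v\cdot\nabla\varphi+\iTo v\varphi&=\iTo u\varphi\label{weak2}
\end{align}
for all $\varphi\in C_0^\infty(\bom\times[0,T))$. It is called global if $T=\infty$.
\end{definition}

Test functions independent of $x$ show that every weak solution satisfies
$\io u(\cdot,t)=\mu$ for a.e.\ $t\in(0,T)$. The relation to classical solutions is as
follows.

\begin{lemma}\label{lem:class}
Assume \eqref{IR}. Then \eqref{KS} has a unique classical solution on a maximal time
interval $[0,T_{max})$, and $u$ is unbounded if $T_{max}<\infty$. This solution is a weak
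solution in $\Omega\times(0,T_{max})$, and it is radial if $\Omega$ is a ball and $u_0$ is
radial.
\end{lemma}

\begin{bew}
For the first assertion see \cite[Proposition 3.1]{FWY15}. Radial symmetry follows from
uniqueness. For $t<T_{max}$ both $u$ and $\frac{\nabla v}v$ are bounded in
$\Omega\times(0,t)$, so that testing the first equation with $u$ gives
$\nabla u\in L^2(\Omega\times(0,t))$. Now \eqref{weak1} and \eqref{weak2} follow by
integration by parts.
\end{bew}

\section{Approximate solutions and basic properties}\label{sec:approx}

From now on $n\ge3$ and $u_0$ satisfies \eqref{IR}. We call $(u,v)$ an \emph{admissible
pair} if $u\in C^2(\bom)$ and $v\in C^3(\bom)$ are positive in $\bom$ and
\begin{align}\label{ell}
-\Delta v+v=u\ \text{ in }\Omega,\qquad\partial_\nu v=0\ \text{ on }\pom,\qquad\io u=\mu .
\end{align}
For such pairs we abbreviate
\[
z:=\frac{\nabla v}v\qquad\text{and}\qquad h:=\frac uv .
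\]
Constants in estimates for admissible pairs may depend on $\Omega$ and $\mu$, but never on
the pair.

\begin{lemma}\label{lem:approx}
For all $\chi>0$ and $\eps\in(0,1)$ the problem \eqref{KSe} has a unique global classical
solution, with $\ue\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))$. For each
$t>0$ the pair $(\ue(\cdot,t),\ve(\cdot,t))$ is admissible. It is radial if $\Omega$ is a
ball and $u_0$ is radial.
\end{lemma}

\begin{bew}
Global existence, uniqueness and conservation of mass are proved in
\cite[Section 3]{Bl20}. The remaining assertions follow from the strong maximum principle,
elliptic Schauder theory and uniqueness.
\end{bew}

We next collect some standard facts about the elliptic equation.

\begin{lemma}\label{lem:basic}
There is $K_1>0$, and for each $q\in[1,\frac n{n-2})$ there is $C(q)>0$, such that whenever
$0\le u\in L^1(\Omega)$ and $v\in W^{1,1}(\Omega)$ satisfy \eqref{ell} in the weak sense, we
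have
\begin{align}\label{vbounds}
v\ge K_1\qquad\text{and}\qquad\|v\|_{L^q(\Omega)}\le C(q).
\end{align}
Every admissible pair moreover satisfies
\begin{align}\label{divz}
-\nabla\cdot z=h+|z|^2-1\ \text{ in }\Omega,\qquad z\cdot\nu=0\ \text{ on }\pom,\qquad
\io|z|^2\le|\Omega| .
\end{align}
\end{lemma}

\begin{bew}
The Neumann Green function of $1-\Delta$ is bounded from below by a positive constant and
from above by a multiple of $|x-y|^{2-n}$. This gives \eqref{vbounds}; see also
\cite[Section 3]{Bl20}. The identities in \eqref{divz} follow from \eqref{ell}, and the
inequality is obtained by integrating the first of them.
\end{bew}

\section{Weighted gradient estimates for the signal}\label{sec:ineq}

This section contains the functional inequalities behind Theorem \ref{th:ex}. We let $K_2$
denote the maximum of the absolute values of the principal curvatures of $\pom$. Thus
$|\partial_\tau\nu|\le K_2$ for all unit tangent vectors $\tau$.

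\subsection{The three-dimensional case}

Let $n=3$, and let $\Lambda$ be the exterior algebra of $\mathbb C^3$. We write
$\langle\cdot,\cdot\rangle$ for the real part of its Hermitian product, and we regard
scalars and vectors as elements of degree $0$ and $1$. For $a\in\R^3$ let $a\ip$ be the
adjoint of $a\wedge$, and put $\gamma(a)\xi:=a\wedge\xi-a\ip\xi$. Then $\gamma(a)$ is
skew-adjoint and
\[
\gamma(a)\gamma(b)+\gamma(b)\gamma(a)=-2a\cdot b,\qquad|\gamma(a)\xi|=|a|\,|\xi| .
\]
With $\gamma_j:=\gamma(e_j)$, the Hodge--Dirac operator
$\D:=\sum_{j=1}^3\gamma_j\partial_j=d+d^*$ satisfies $\D^2=-\Delta$. We use the classical
fact that $\D$ is self-adjoint in $L^2(\Omega;\Lambda)$ on the domain
\[
\cW:=\{\psi\in W^{1,2}(\Omega;\Lambda)\,:\,\nu\ip\psi=0\text{ on }\pom\}.
\]
Indeed, if $d$ has its maximal domain and $d^*$ is its Hilbert space adjoint, then $d+d^*$
is self-adjoint because $d^2=0$, and its domain equals $\cW$ by the theorem of Gaffney and
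Friedrichs (see \cite{AM04} or \cite[Chapter 5, Section 9]{Ta11}).

It follows that the resolvents $S_\pm:=(\D\pm i)^{-1}$ map $L^2$ boundedly into
$W^{1,2}\hookrightarrow L^6$, and that $S_\pm^*=S_\mp$. By duality,
\begin{align}\label{65}
\|S_\pm f\|_{L^2(\Omega)}\le C\|f\|_{L^{6/5}(\Omega)}\qquad\text{for all }f\in L^2(\Omega;\Lambda).
\end{align}
If a scalar function $w\in W^{2,2}(\Omega)$ satisfies $\partial_\nu w=0$ on $\pom$, then
$(\D+i)w=\nabla w+iw$ belongs to $\cW$. Since $(\D-i)(\D+i)=1-\Delta$, this shows that
\begin{align}\label{factor}
S_-(-\Delta w+w)=\nabla w+iw .
\end{align}

Our starting point is a version for bounded domains of the inequality behind Hijazi's
eigenvalue estimate (\cite{Hi86}). In $\R^n$, this weighted form was used by Frank and Loss
(\cite{FL22}).

\begin{lemma}\label{lem:hijazi}
Let $n=3$, and let $\phi\in C^2(\bom)$ be real-valued with $\partial_\nu\phi\ge K_2$ on
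$\pom$. Then
\[
3\io e^{-2\phi}\big(-\Delta\phi-|\nabla\phi|^2\big)|\psi|^2\le\io e^{-2\phi}|\D\psi|^2
\qquad\text{for all }\psi\in\cW.
\]
\end{lemma}

\begin{bew}
Extend $\nu$ smoothly to $\bom$. For $\psi\in\cW$ we have
$\psi-\nu\ip(\nu\wedge\psi)\in W^{1,2}_0$, so that $C^\infty(\bom;\Lambda)\cap\cW$ is dense
in $\cW$. We may thus assume that $\psi$ is smooth. Put $\xi:=e^{-3\phi}\psi$ and define a
vector field $V$ by
\[
V_j:=\langle\gamma_j\xi,\D\xi\rangle-\langle\xi,\partial_j\xi\rangle,\qquad j\in\{1,2,3\}.
\]
From $\D^2=-\Delta$ and $|\D\xi|^2\le3|\nabla\xi|^2$ we obtain
$\nabla\cdot V=|\D\xi|^2-|\nabla\xi|^2\le\frac23|\D\xi|^2$. Therefore
\begin{align}\label{hij1}
e^{-2\phi}|\D\psi|^2&=e^{4\phi}\big|\D\xi+3\gamma(\nabla\phi)\xi\big|^2\nonumber\\
&=e^{4\phi}\Big(|\D\xi|^2+6V\cdot\nabla\phi+3\nabla\phi\cdot\nabla|\xi|^2+9|\nabla\phi|^2|\xi|^2\Big)\nonumber\\
&\ge\nabla\cdot\Big(e^{4\phi}\big(\tfrac32V+3|\xi|^2\nabla\phi\big)\Big)
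+3e^{4\phi}\big(-\Delta\phi-|\nabla\phi|^2\big)|\xi|^2 .
\end{align}
At a boundary point let $\tau_1,\tau_2$ be orthonormal tangent vectors. The condition
$\nu\ip\xi=0$ on $\pom$ gives $\gamma(\nu)\xi=\nu\wedge\xi$ and
$\nu\ip\partial_{\tau_k}\xi=-(\partial_{\tau_k}\nu)\ip\xi$. The normal derivatives in
$V\cdot\nu$ cancel, and $\nu\ip$ anticommutes with $\gamma(\tau_k)$. Hence
\[
V\cdot\nu=\sum_{k=1}^2\big\langle\nu\wedge\xi,\gamma(\tau_k)\partial_{\tau_k}\xi\big\rangle
=\sum_{k=1}^2\big\langle\xi,\gamma(\tau_k)\big((\partial_{\tau_k}\nu)\ip\xi\big)\big\rangle\ge-2K_2|\xi|^2 .
\]
As $\partial_\nu\phi\ge K_2$, the divergence in \eqref{hij1} has a nonnegative integral.
Since $e^{4\phi}|\xi|^2=e^{-2\phi}|\psi|^2$, the claim follows.
\end{bew}

We now build the weight from $v$ itself. Since Lemma \ref{lem:hijazi} holds for all $\psi$,
it is a bound for a linear operator, which can be dualized and interpolated. This yields our
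main estimate, whose formal limit as $\alpha\nearrow1$ corresponds to \eqref{model}.

\begin{lemma}\label{lem:3d}
Let $n=3$, $\alpha\in(\frac12,1)$, $p:=\frac{2+2\alpha}{1+4\alpha}\in(\frac45,1)$ and
$c\in(0,3\alpha)$. Then there is $C>0$ such that all admissible pairs satisfy
\begin{align}\label{key}
c\io u^p|z|^2\le\io u^ph+C .
\end{align}
\end{lemma}

\begin{bew}
We fix $\delta>0$ such that $ce^{7\delta}\le3\alpha$.

\emph{Step 1: A weighted resolvent bound.} Take $\varrho\in C^\infty(\bom)$ with
$\varrho=0$ and $\partial_\nu\varrho=1$ on $\pom$, and put
$\sigma:=\delta\sin(K_2\varrho/\delta)$ and $\phi:=\alpha\ln v+\sigma$. Then
$|\sigma|\le\delta$ in $\Omega$ and $\partial_\nu\phi=K_2$ on $\pom$. By \eqref{divz},
Young's inequality and the fact that $\alpha<1$,
\[
-\Delta\phi-|\nabla\phi|^2=\alpha h+\alpha(1-\alpha)|z|^2-2\alpha z\cdot\nabla\sigma
-\alpha-\Delta\sigma-|\nabla\sigma|^2\ge\alpha h-C_1 .
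\]
Lemma \ref{lem:hijazi} therefore gives
\[
3\alpha\io v^{-2\alpha}h|\psi|^2\le e^{4\delta}\io v^{-2\alpha}\big(|\D\psi|^2+3C_1|\psi|^2\big)
\qquad\text{for all }\psi\in\cW.
\]
For $\psi=S_\pm f$ we have $|\D\psi|^2\le e^\delta|f|^2+(1+\frac1\delta)|\psi|^2$. Using
$v\ge K_1$ and \eqref{65}, we find $C_2>0$ such that
\begin{align}\label{3d1}
3\alpha\io v^{-2\alpha}h|S_\pm f|^2\le e^{5\delta}\io v^{-2\alpha}|f|^2+C_2\|f\|_{L^{6/5}(\Omega)}^2
\qquad\text{for all }f\in L^2(\Omega;\Lambda).
\end{align}

\emph{Step 2: Removal of the last term.} For $L>0$ let $\omega:=\{u>L\}$, so that
$|\omega|\le\frac\mu L$. If $f$ vanishes outside $\omega$, then
\[
\|f\|_{L^{6/5}(\Omega)}\le\|v^\alpha\|_{L^3(\omega)}\|v^{-\alpha}f\|_{L^2(\Omega)} .
\]
By H\"older's inequality and \eqref{vbounds} with some $q\in(3\alpha,3)$, we can fix $L$,
independently of the pair, so large that
$C_2\|v^\alpha\|_{L^3(\omega)}^2\le e^{6\delta}-e^{5\delta}$. If $\omega$ is empty, then
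\eqref{key} follows from \eqref{divz}. Otherwise we let $U_\pm$ be the operator on
$L^2(\omega;\Lambda)$ which extends a function by zero, applies $S_\pm$ and restricts the
result to $\omega$. Then $U_+^*=U_-$, and \eqref{3d1} gives the operator norm bounds
\begin{align}\label{3d2}
\big\|h^{\frac12}v^{-\alpha}\,U_\pm\,v^\alpha\big\|\le\Theta,\qquad\text{where }
\Theta^2:=\frac{e^{6\delta}}{3\alpha}
\end{align}
and where functions act by multiplication.

\emph{Step 3: Duality and interpolation.} Following Stein's method (\cite{St56}), we consider
\[
F(\zeta):=h^{\frac\zeta2}v^{\alpha(1-2\zeta)}\,U_-\,v^{-\alpha(1-2\zeta)}h^{\frac{1-\zeta}2},
\qquad\zeta\in\mathbb C .
\]
Since $h$ and $v$ are continuous and positive in $\bom$, this family of operators is entire,
and it is bounded in the strip $0\le\operatorname{Re}\zeta\le1$. Imaginary powers of $h$ and
$v$ are unitary, so that $\|F(\zeta)\|$ depends only on $\operatorname{Re}\zeta$. Now $F(1)$
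is the operator in \eqref{3d2} with the minus sign, and $F(0)$ is the adjoint of the one
with the plus sign. The three lines theorem thus shows that $\|F(p)\|\le\Theta$, that is,
\[
\int_\omega h^pv^{2\alpha(1-2p)}|U_-f|^2\le\Theta^2\int_\omega h^{p-1}v^{2\alpha(1-2p)}|f|^2
\qquad\text{for all }f\in L^2(\omega;\Lambda).
\]
Our choice of $p$ means that $2\alpha(1-2p)=p-2$. Taking $f=u|_\omega$, we obtain
\begin{align}\label{3d3}
\int_\omega\frac{u^p}{v^2}|U_-u|^2\le\Theta^2\io u^ph .
\end{align}

\emph{Step 4: Conclusion.} Let $w$ solve $-\Delta w+w=u\mathbf 1_{\Omega\setminus\omega}$
with $\partial_\nu w=0$ on $\pom$. The right-hand side is bounded by $L$, so that elliptic
regularity in $W^{2,4}(\Omega)$ gives $|\nabla w|\le C_3$. By \eqref{factor} we have
$U_-u=\nabla(v-w)+i(v-w)$, and hence $|\nabla v|\le|U_-u|+C_3$, in $\omega$. Combining this
with \eqref{3d3} and Lemma \ref{lem:basic}, we arrive at
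\[
\io u^p|z|^2\le L^p|\Omega|+e^\delta\Theta^2\io u^ph+\Big(1+\frac1\delta\Big)\frac{C_3^2}{K_1^2}\io u^p .
\]
Since $ce^\delta\Theta^2\le1$ and $\io u^p\le\mu+|\Omega|$, this proves \eqref{key}.
\end{bew}

\subsection{Higher dimensions}

For $n\ge4$ we only need weights which are linear in $u$. Here the integral identities of
Obata (\cite{Ob71}) and of Gidas and Spruck (\cite{GS81}) are sufficient. The number
$\frac{n(n+2)}{(n-1)^2}$ is known from Bidaut-V\'eron's application of these identities to
the semilinear heat equation (\cite{BV98}).

\begin{lemma}\label{lem:4d}
(i) If $n=4$ and $c\in(0,2)$, then \eqref{key} holds with $p=1$ and some $C>0$ for all
admissible pairs.

\noindent(ii) If $n\ge5$ and $0<c<\frac{n(n+2)}{(n-1)^2}$, then there is $C>0$ such that all
admissible pairs satisfy
\[
c\io\frac uv|\nabla v|^2\le\io u^2+C\io v^2 .
\]
\end{lemma}

\begin{bew}
Let $\beta:=1$ in case (i) and $\beta:=0$ in case (ii), and write
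\begin{align*}
A&:=\io\frac{(\Delta v)^2}{v^\beta},&
B&:=-\io\frac{|\nabla v|^2\Delta v}{v^{\beta+1}},&
Q&:=\io\frac{|\nabla v|^4}{v^{\beta+2}},&
W&:=\io\frac{|\nabla v|^2}{v^\beta},\\
H&:=\io\frac{|\nabla^2v|^2}{v^\beta},&
E&:=\io\frac{\nabla^2v(\nabla v,\nabla v)}{v^{\beta+1}},&
b&:=K_2\int_{\pom}\frac{|\nabla v|^2}{v^\beta},&
Y&:=\io v^{2-\beta}.
\end{align*}
Tangential differentiation of $\nabla v\cdot\nu=0$ shows that
$\nabla^2v(\nabla v,\nu)\le K_2|\nabla v|^2$ on $\pom$. Applying the divergence theorem to
$v^{-\beta-1}|\nabla v|^2\nabla v$ and to $v^{-\beta}(\nabla^2v\,\nabla v-\Delta v\,\nabla v)$,
we thus find that
\begin{align}\label{4d1}
2E=B+(\beta+1)Q\qquad\text{and}\qquad H\le A+\beta(E+B)+b .
\end{align}
For $k>0$, the inequality $|X|^2\ge\frac1n(\operatorname{tr}X)^2$ for the matrix
$X=\nabla^2v-\frac kv\nabla v\otimes\nabla v$ gives
$H-2kE+k^2Q\ge\frac1n(A+2kB+k^2Q)$. Together with \eqref{4d1} this yields
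\[
\Big(\frac{n+2}nk-\frac{3\beta}2\Big)B+\Big((\beta+1)\Big(k-\frac\beta2\Big)-\frac{n-1}nk^2\Big)Q
\le\frac{n-1}nA+b .
\]
The coefficient of $Q$ is $\frac14(2-k)(3k-2)$ in case (i) and $k(1-\frac{n-1}nk)$ in case
(ii). We take $k$ slightly smaller than $2$ and $\frac n{n-1}$, respectively, and obtain
$c'>c$ and $C_1>0$ such that
\begin{align}\label{4d2}
c'B+C_1Q\le A+2b .
\end{align}
For each $\eta>0$, the trace inequality for $v^{-\beta/2}\nabla v$ gives
$b\le\eta(H+Q)+C(\eta)W$. Moreover, $H\le3(A+Q)+b$ by \eqref{4d1} and $|B|\le A+Q$, and we
have $W\le\sqrt{QY}$. Consequently, for each $\eta>0$ there is $C_2(\eta)>0$ such that
\[
2b+c'W\le\eta(A+Q)+C_2(\eta)Y .
\]
We fix $\eta\le C_1$ with $c(1+\eta)\le c'$. Then \eqref{4d2} implies
$c'(B+W)\le(1+\eta)A+C_2(\eta)Y$. Since $\Delta v=v-u$, we have
\[
B+W=\io\frac{u|\nabla v|^2}{v^{\beta+1}}\qquad\text{and}\qquad A\le\io\frac{u^2}{v^\beta}+Y .
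\]
This proves (ii). It also proves (i), because in that case $Y=\io v=\mu$.
\end{bew}

\section{Construction of limit functions. Proof of Theorem \ref{th:ex}}\label{sec:limit}

As in \cite{Bl20}, we test the first equation of \eqref{KSe} with a power of $\ue$, or with
its logarithm. The inequalities of Section \ref{sec:ineq} allow us to control the
cross-diffusive contribution in the whole range \eqref{chi}.

\begin{lemma}\label{lem:apriori}
Assume \eqref{chi}. Then there is $p\in(1-\frac1n,1]$ such that for each $T>0$ one can find
$C(T)>0$ with
\[
\iTo\ue^{p-2}|\nabla\ue|^2+\iTo\ue^p\frac{|\nabla\ve|^2}{\ve^2}\le C(T)
\qquad\text{for all }\eps\in(0,1).
\]
\end{lemma}

\begin{bew}
We drop the index $\eps$ from the solution and write $I:=\io u^{p-2}|\nabla u|^2$ and
$Z:=\io u^p|z|^2$.

\emph{The case $n\in\{3,4\}$.} We can fix $p\in(\frac45,1]$ and $c>0$ such that \eqref{key}
holds and
\begin{align}\label{pc}
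\chi p<1+c .
\end{align}
For $n=3$ this follows from Lemma \ref{lem:3d}, because $\frac{1+3\alpha}p\to5$ as
$\alpha\nearrow1$. For $n=4$ it follows from Lemma \ref{lem:4d} (i).

Let $X:=\io u^p(h+|z|^2)$. By \eqref{key} we have $(1+c)Z\le X+C_1$. Testing \eqref{divz}
with $u^p$ therefore shows that
\[
X=p\io u^{p-1}\nabla u\cdot z+\io u^p\le\frac{p^2}{2(1+c)}I+\frac{1+c}2Z+\io u^p
\le\frac{p^2}{2(1+c)}I+\frac X2+C_2,
\]
and hence
\begin{align}\label{XI}
(1+c)Z-C_1\le X\le\frac{p^2}{1+c}I+2C_2 .
\end{align}
Let $\Gamma(s):=-\frac{s^p}{p(1-p)}$ if $p<1$ and $\Gamma(s):=s\ln s$ if $p=1$, so that
$\Gamma''(s)=s^{p-2}$. Let also
$\Phi_\eps(s):=p\int_0^s\frac{\sigma^{p-1}}{1+\eps\sigma}\dd\sigma$, which satisfies
$0\le\Phi_\eps(s)\le s^p$. By \eqref{KSe} and \eqref{divz},
\[
\ddt\io\Gamma(u)+I=\frac\chi p\io\nabla\Phi_\eps(u)\cdot z
=\frac\chi p\io\Phi_\eps(u)\big(h+|z|^2-1\big)\le\frac\chi pX .
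\]
In view of \eqref{XI} we arrive at
\[
\ddt\io\Gamma(u)+\Big(1-\frac{\chi p}{1+c}\Big)I\le C_3\qquad\text{for all }t>0 .
\]
Here $\io\Gamma(u_0)$ is finite, and $\io\Gamma(u)$ is bounded from below in terms of $p$,
$\mu$ and $|\Omega|$. By \eqref{pc}, an integration in time bounds $\int_0^TI$, and then
\eqref{XI} bounds $\int_0^TZ$.

\emph{The case $n\ge5$.} We take $p=1$ and apply Lemma \ref{lem:4d} (ii) with some $c>\chi$.
Since $(1-\Delta)^{-1}$ is symmetric and $\io v^2\le\io uv$, we obtain
\[
\frac12\ddt\io uv=\io vu_t\le\io uv-\io u^2+\chi\io\frac uv|\nabla v|^2
\le-\Big(1-\frac\chi c\Big)\io u^2+C_4\io uv .
\]
Gronwall's lemma bounds $\sup_{(0,T)}\io uv$ and $\iTo u^2$. As
$Z\le\frac1{K_1}\io\frac uv|\nabla v|^2$, a second application of Lemma \ref{lem:4d} (ii)
bounds $\int_0^TZ$. Finally, the bound for $\int_0^TI$ follows from
$\ddt\io u\ln u+\frac12I\le\frac{\chi^2}2Z$.
\end{bew}

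Since $p>1-\frac1n$, these estimates make both fluxes uniformly integrable. This is why the
limit will satisfy the first equation itself rather than an inequality.

\begin{lemma}\label{lem:flux}
Assume \eqref{chi}. Then there is $q>1$ such that for each $T>0$ the functions $\ue$,
$\nabla\ue$ and $\frac{\ue}{\ve}\nabla\ve$ are bounded in $L^q(\Omega\times(0,T))$,
uniformly in $\eps\in(0,1)$.
\end{lemma}

\begin{bew}
Let $p$ be as in Lemma \ref{lem:apriori}. By the inequalities of H\"older and Sobolev,
\[
\io\ue^{p+\frac2n}\le\mu^{\frac2n}\big\|\ue^{\frac p2}\big\|_{L^{\frac{2n}{n-2}}(\Omega)}^2
\le C_1\io\ue^{p-2}|\nabla\ue|^2+C_1 .
\]
Thus $\ue$ is bounded in $L^{p+\frac2n}(\Omega\times(0,T))$. Since $p+\frac2n>2-p$, it
follows that $\ue^{1-\frac p2}$ is bounded in $L^r(\Omega\times(0,T))$ for some $r>2$. In
\[
|\nabla\ue|+\frac{\ue}{\ve}|\nabla\ve|
=\ue^{1-\frac p2}\Big(\ue^{\frac p2-1}|\nabla\ue|+\ue^{\frac p2}\frac{|\nabla\ve|}{\ve}\Big)
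\]
the second factor is bounded in $L^2(\Omega\times(0,T))$, so that H\"older's inequality
completes the proof.
\end{bew}

\begin{proof}[\bfseries Proof of Theorem \ref{th:ex}]
Let $q$ be as in Lemma \ref{lem:flux} and $q':=\frac q{q-1}$. For each $T>0$ the family
$(\ue)$ is bounded in $L^q((0,T);W^{1,q}(\Omega))$, and by \eqref{KSe} the family
$(u_{\eps t})$ is bounded in $L^q((0,T);(W^{1,q'}(\Omega))^*)$. By the Aubin--Lions lemma
(\cite[Corollary 4]{Si87}) and a diagonal argument, every sequence $\eps_j\searrow0$ has a
subsequence along which
\[
\ue\to u\quad\text{and}\quad\nabla\ue\rightharpoonup\nabla u
\qquad\text{in }L^q_{loc}(\bom\times[0,\infty)).
\]
Elliptic regularity then gives $\ve\to v$ in $L^q_{loc}([0,\infty);W^{2,q}(\Omega))$, and we
have $u\ge0$ and $v\ge K_1$. We may assume that $\ue$, $\ve$ and $\nabla\ve$ also converge
almost everywhere. By Lemma \ref{lem:flux} and Vitali's theorem,
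\[
\frac{\ue}{(1+\eps\ue)\ve}\nabla\ve\to\frac uv\nabla v\qquad\text{in }L^1_{loc}(\bom\times[0,\infty)).
\]
Passing to the limit in the weak form of \eqref{KSe} now yields \eqref{weak1} and
\eqref{weak2}. Conservation of mass and radial symmetry are inherited from $(\ue,\ve)$.
\end{proof}

\section{Formation of Dirac masses. Proof of Theorem \ref{th:col}}\label{sec:col}

Throughout this section $n\in\{3,4\}$, $\Omega=B_R(0)$, $N:=n-2$ and
\[
\lambda:=\chi N-(n+2)>0 .
\]
All constants depend only on $n$, $R$ and $\chi$. We introduce the functions
\[
g(a):=\big(1-a^{\frac2n}\big)^{\frac N2}\quad\text{and}\quad
P(s):=-n+\Big(\frac{5n}2+1\Big)s-(n+1)s^2,\qquad a,s\in[0,1].
\]
For the pair \eqref{bubble}, $g$ expresses $v(r)$ in terms of the fraction of the mass
contained in $B_r(0)$. The substitution $s=a^{2/n}$ turns $g(a)\dd a$ into a multiple of the
beta distribution with parameters $(\frac n2,\frac n2)$. The first two moments of this
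distribution are $\frac12$ and $\frac{n+2}{4(n+1)}$, and therefore
$\int_0^1g(a)P(a^{2/n})\dd a=0$. Since $\lambda>0$, we can thus fix $M\in(\frac12,1)$ such
that
\begin{align}\label{c0}
c_0:=\int_0^Mg(a)\big(P(a^{\frac2n})+\lambda a\big)\dd a>0 .
\end{align}

\subsection{The cumulated mass and the drift}

As in \cite{JL92}, we describe a radial density $u$ of mass $\mu$ by its cumulated mass,
which we normalize by setting
\begin{align}\label{mdef}
m(r):=\frac M\mu\int_{B_r(0)}u,\qquad r\in(0,R].
\end{align}
Given any nondecreasing $m:(0,R]\to[0,M]$ with $m(R)=M$, we extend it by $M$ to $(R,\infty)$
and put
\[
y(r):=Nr^N\int_r^\infty m(\rho)\rho^{-N-1}\dd\rho .
\]
Then
\begin{align}\label{y}
m\le y\le M,\qquad y(R)=M\qquad\text{and}\qquad ry_r=N(y-m).
\end{align}
If $v$ were the Newtonian potential of $u$, we would have $-\frac{rv_r}v=\frac{Nm}y$. The
next lemma estimates the error caused by the boundary and by the term $-v$.

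\begin{lemma}\label{lem:drift}
There is $K_3>0$ with the following property. Let $0\le u\in L^1(\Omega)$ and
$v\in W^{1,1}(\Omega)$ be radial and satisfy \eqref{ell} in the weak sense, and let $m$ be
given by \eqref{mdef}. Then $\vartheta:=-\frac{rv_r}v$ satisfies
\begin{align}\label{drift}
|\vartheta|\le K_3r^{-N}\ \text{ in }(0,R)\qquad\text{and}\qquad
\vartheta\ge\frac{Nm}y-K_3\Big(\frac rm\Big)^{\frac14}\ \text{ in }\{m>0\}.
\end{align}
\end{lemma}

\begin{bew}
Multiplying $u$ and $v$ by the same constant changes neither $m$ nor $\vartheta$. We may
therefore assume that $m(r)=\int_0^r\rho^{n-1}u\dd\rho$, which fixes $\mu$ and hence $K_1$.
With $\ell(r):=\int_0^r\rho^{n-1}v\dd\rho$ we then have
\[
-r^{n-1}v_r=m-\ell\qquad\text{and}\qquad0\le\ell\le\ell(R)=M .
\]
In particular $|v_r|\le r^{1-n}$, which together with $v\ge K_1$ proves the first estimate.
As $m\le y\le1$, this also proves the second estimate for $r>1$, provided that $K_3$ is
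large enough.

Now let $r\le1$ and $m(r)>0$. The bound for $v_r$ and the identity $\ell(R)=M$ imply
$v(R)\le C_1$. Integrating $-v_r\le mr^{1-n}$ over $(r,R)$ and over $(\rho,r)$, we obtain
\[
Nr^Nv(r)\le y(r)+NC_1r\qquad\text{and}\qquad v(\rho)\le v(r)+\frac{m(r)}N\rho^{-N}
\quad\text{for }\rho\in(0,r).
\]
The second inequality gives $\ell\le\frac{r^n}nv+\frac{r^2}{2N}m$. With the first one we
conclude that
\[
\vartheta=\frac{m-\ell}{r^Nv}\ge\Big(1-\frac{r^2}{2N}\Big)\frac{Nm}{y+NC_1r}-\frac{r^2}n
\ge\frac{Nm}y-N\min\Big\{1,\frac{NC_1r}m\Big\}-r^2 .
\]
Since $\min\{1,a\}\le a^{1/4}$ for $a\ge0$ and $r^2\le(\frac rm)^{1/4}$, the claim follows.
\end{bew}

\subsection{A nonlinear moment}

For radial solutions of \eqref{KS} the cumulated mass satisfies
\begin{align}\label{meq}
rm_t=rm_{rr}-(n-1)m_r+\chi\vartheta m_r .
\end{align}
We will follow the evolution of
\[
\cI[m]:=\int_0^RG(m(r))\,r\dd r,\qquad\text{where }G(a):=\int_a^Mg(\sigma)\dd\sigma .
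\]
If $m$ is locally absolutely continuous in $(0,R]$, then
$\int_0^Rr^2m_r\dd r=2\int_0^R(M-m)r\dd r$. Since $0<g(M)\le g\le1$ on $[0,M]$, this shows that
\begin{align}\label{moment}
\frac{g(M)}2\int_0^Rr^2m_r\dd r\le\cI[m]\le\frac12\int_0^Rr^2m_r\dd r .
\end{align}
The following inequality is the core of the proof of Theorem \ref{th:col}.

\begin{lemma}\label{lem:static}
There is $K_4>0$ with the following property. Let $m\in C^1((0,R])$ be nonnegative and
nondecreasing, with $m(R)=M$ and $m_{rr}\in L^1_{loc}((0,R])$, and let $\vartheta$ be a
measurable function satisfying \eqref{drift} almost everywhere. Then for all $\rho\in(0,R)$,
\begin{align}\label{static}
-\int_\rho^Rg(m)\big(rm_{rr}-(n-1)m_r+\chi\vartheta m_r\big)\dd r
\le-c_0+\rho m_r(\rho)+K_4m(\rho)+K_4\cI[m]^{\frac18}.
\end{align}
\end{lemma}

\begin{bew}
We may assume that $m(\rho)>0$. Otherwise let $\rho_0$ be the largest zero of $m$. Then the
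integrand vanishes in $(\rho,\rho_0)$ and $m_r(\rho_0)=0$, so that \eqref{static} follows by
letting the lower limit of integration decrease to $\rho_0$.

Let $k:=-g'>0$. We integrate by parts and drop the boundary term at $R$, which is
nonpositive. By \eqref{drift} and $y\le1$ we also have
$\chi\vartheta\ge(n+2)\frac my+\lambda m-\chi K_3(\frac rm)^{1/4}$. Hence the left-hand side
of \eqref{static} is at most
\begin{align}\label{st1}
\rho m_r(\rho)-J-\lambda\int_{m(\rho)}^Mg(a)a\dd a+\chi K_3\int_\rho^R\Big(\frac rm\Big)^{\frac14}m_r\dd r,
\end{align}
where
\[
J:=\int_\rho^R\Big\{k(m)\,rm_r^2+\Big((n+2)\frac my-n\Big)g(m)m_r\Big\}\dd r .
\]
We claim that
\begin{align}\label{st2}
J\ge\int_{m(\rho)}^Mg(a)P(a^{\frac2n})\dd a .
\end{align}
To see this, put $s:=m^{2/n}\in(0,1)$, $w:=y-m\ge0$ and $A(a):=\frac{n^2}Nk(a)a^{4/n}$. In what
follows, $g$, $k$, $A$ and $A'$ are evaluated at $m$. By \eqref{y} we have
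$\frac{Nw}r=w_r+m_r$. The inequality $(rm_r-nsw)^2\ge0$ therefore gives
\begin{align}\label{st3}
k\,rm_r^2&\ge2nksw\,m_r-Aw(w_r+m_r)\nonumber\\
&=\Big(2nksw-Aw+\frac12A'w^2\Big)m_r-\frac12\big(Aw^2\big)_r .
\end{align}
Since $w(R)=0$, the integral of $-\frac12(Aw^2)_r$ over $(\rho,R)$ is nonnegative. Direct
differentiation shows that
\[
k=\frac{Nsg}{nm(1-s)},\qquad A=\frac{ns^3g}{m(1-s)}=nm^{\frac6n-1}(1-s)^{\frac{n-4}2},\qquad
A'=\frac{6-n-2s}{nm(1-s)}A .
\]
In terms of $\xi:=\frac{sw}{m(1-s)}\ge0$ we thus have
\[
2nksw=2Nsg\xi,\qquad Aw=ns^2g\xi,\qquad A'w^2=s(6-n-2s)g\xi^2 .
\]
Moreover, since $\frac1a\ge2-a$ for $a>0$,
\[
\frac my=\frac s{s+(1-s)\xi}\ge s\big(2-s-(1-s)\xi\big).
\]
Adding up, we find that
\begin{align*}
&2nksw-Aw+\frac12A'w^2+\Big((n+2)\frac my-n\Big)g\\
&\qquad\ge g\Big\{\frac s2(6-n-2s)(\xi^2-2\xi)+(n+2)s(2-s)-n\Big\}\\
&\qquad=g\Big\{\frac s2(6-n-2s)(\xi-1)^2+P(s)\Big\}.
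\end{align*}
Because $n\le4$ and $s<1$, we have $6-n-2s>0$, so that the last expression is at least
$gP(s)$. Multiplying by $m_r\ge0$, integrating and using \eqref{st3}, we obtain \eqref{st2}.

Since $g$ and $P$ are bounded, \eqref{st2} and \eqref{c0} show that the second and third
terms in \eqref{st1} add up to at most $-c_0+C_1m(\rho)$. For the last term, H\"older's
inequality and \eqref{moment} give
\[
\int_\rho^R\Big(\frac rm\Big)^{\frac14}m_r\dd r
\le\Big(\int_0^Rr^2m_r\dd r\Big)^{\frac18}\Big(\int_0^1a^{-\frac27}\dd a\Big)^{\frac78}
\le C_2\cI[m]^{\frac18},
\]
which completes the proof.
\end{bew}

We now integrate \eqref{static} in time. No condition is imposed at $r=0$, so that the result
applies to weak solutions as well as to limits of the approximate solutions.

\begin{lemma}\label{lem:dirac}
There are $\kappa>0$ and $T_0>0$ with the following property. Let $T\in(0,T_0]$, let $u_0$ be
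radial and satisfy \eqref{IR} and \eqref{conc}, and let $m_0$ be its cumulated mass
\eqref{mdef}. Suppose that $m:(0,R]\times(0,T)\to[0,M]$ is nondecreasing in $r$, that
\[
m_t,\ m_r,\ m_{rr}\in L^1_{loc}((0,R]\times[0,T)),
\]
and that $m(R,\cdot)=M$ and $m(\cdot,0)=m_0$ in the sense of traces. If \eqref{meq} and
\eqref{drift} hold almost everywhere with some measurable function $\vartheta$, then
\[
\int_0^Tm(0+,t)\dd t\ge\kappa T .
\]
\end{lemma}

\begin{bew}
Let $\kappa:=\min\{1,\frac{c_0}2,\frac{c_0}{2K_4}\}$ and $\cI(t):=\cI[m(\cdot,t)]$. By
\eqref{moment} and \eqref{conc} we have $\cI[m_0]\le\frac{\kappa T}2$. Lemma
\ref{lem:static} applies to $m(\cdot,t)$ for a.e.\ $t$. Since $G'=-g$, the chain rule and
\eqref{meq} thus show that for all $\rho\in(0,R)$ and a.e.\ $t\in(0,T)$,
\[
\int_\rho^RG(m(r,t))\,r\dd r\le\frac{\kappa T}2
+\int_0^t\Big(-c_0+\rho m_r(\rho,\tau)+K_4m(\rho,\tau)+K_4\cI(\tau)^{\frac18}\Big)\dd\tau .
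\]
Because $m_r\ge0$ and $\int_0^R\!\int_0^Tm_r\dd\tau\dd r\le T$, there is a sequence
$\rho_j\searrow0$ such that $\rho_j\int_0^Tm_r(\rho_j,\tau)\dd\tau\to0$. Along this sequence
we obtain
\begin{align}\label{Iineq}
0\le\cI(t)\le\frac{\kappa T}2+\int_0^t\Big(-c_0+K_4m(0+,\tau)+K_4\cI(\tau)^{\frac18}\Big)\dd\tau
\qquad\text{for a.e. }t\in(0,T).
\end{align}
As $m\le1$ and $\cI\le R^2$, this first implies that $\cI(t)\le C_1T$, where
$C_1:=1+K_4+K_4R^{1/4}$. We fix $T_0$ so small that $K_4(C_1T_0)^{1/8}\le\frac{c_0}4$. Letting
$t\nearrow T$ in \eqref{Iineq} then gives
\[
K_4\int_0^Tm(0+,\tau)\dd\tau\ge\frac{3c_0}4T-\frac{\kappa T}2\ge\frac{c_0}2T\ge K_4\kappa T .\qedhere
\]
\end{bew}

\begin{proof}[\bfseries Proof of Theorem \ref{th:col}]
We take $\kappa$ and $T_0$ from Lemma \ref{lem:dirac}.

(i) Suppose that $(u,v)$ is a radial weak solution in $\Omega\times(0,T)$. Define $m$ by
\eqref{mdef} and put $\vartheta:=-\frac{rv_r}v$. By conservation of mass and Lemma
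\ref{lem:drift}, we have $m(R,t)=M$ and \eqref{drift} for a.e.\ $t$. Since $m_r$ is a
constant multiple of $r^{n-1}u$, both $m_r$ and $m_{rr}$ belong to
$L^1_{loc}((0,R]\times[0,T))$. In \eqref{weak1} we choose
$\varphi(x,t)=\int_{|x|}^R\zeta(r,t)\dd r$ with $\zeta\in C_0^\infty((0,R)\times[0,T))$. This
shows that $m$ satisfies \eqref{meq} in the sense of distributions, with initial value
$m_0$. In particular, $m_t$ belongs to the same space. Hence Lemma \ref{lem:dirac} applies.
However, $m(0+,t)=0$ for a.e.\ $t$ because $u(\cdot,t)\in L^1(\Omega)$, and we have reached a
contradiction. By Lemma \ref{lem:class} it follows that $T_{max}<T$.

(ii) Let $m_\eps$, $y_\eps$ and $\vartheta_\eps$ be the functions associated with
$(\ue,\ve)$. Then $0\le m_\eps\le M$ and
\begin{align}\label{meps}
m_{\eps t}=m_{\eps rr}+\frac1r\Big(\frac{\chi\vartheta_\eps}{1+\eps\ue}-n+1\Big)m_{\eps r},
\qquad m_\eps(R,t)=M,\qquad m_\eps(\cdot,0)=m_0\in C^1([0,R]).
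\end{align}
By Lemma \ref{lem:drift}, the coefficient of $m_{\eps r}$ is bounded uniformly in $\eps$ on
each of the sets $Q_\rho:=(\rho,R)\times(0,T)$, $\rho\in(0,R)$. Let $\eta=\eta(r)$ be a smooth
cutoff function which vanishes near $r=0$ and equals $1$ on $[\rho,R]$. Testing \eqref{meps}
with $\eta^2(m_\eps-M)$ bounds $m_{\eps r}$ in $L^2(Q_\rho)$ for every $\rho$. Consequently,
$\eta(m_\eps-M)$ solves a Dirichlet problem for the heat equation whose initial value is a
fixed element of $W_0^{1,2}((0,R))$ and whose right-hand side is bounded in $L^2$. By the
$L^2$ theory of the heat equation, $m_{\eps t}$ and $m_{\eps rr}$ are bounded in
$L^2(Q_\rho)$, and $m_\eps$ is bounded in $L^\infty((0,T);W^{1,2}((\rho,R)))$.

By \cite[Corollary 4]{Si87} and a diagonal argument, every sequence $\eps_j\searrow0$ has a
subsequence along which, for all $\rho\in(0,R)$,
\begin{gather*}
m_\eps\to m\ \text{ in }C^0(\overline{Q_\rho}),\qquad
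m_{\eps r}\to m_r\ \text{ in }L^2(Q_\rho)\text{ and a.e.},\\
(m_{\eps t},m_{\eps rr})\rightharpoonup(m_t,m_{rr})\ \text{ in }L^2(Q_\rho),\qquad
\vartheta_\eps\overset\star\rightharpoonup\vartheta\ \text{ in }L^\infty(Q_\rho).
\end{gather*}
In particular $\eps\ue\to0$ a.e., so that $\frac{m_{\eps r}}{1+\eps\ue}\to m_r$ in
$L^2(Q_\rho)$. Hence $m$ and $\vartheta$ satisfy \eqref{meq}. Since also $y_\eps\to y$
uniformly in $Q_\rho$, the inequalities \eqref{drift} carry over to the limit, and Lemma
\ref{lem:dirac} shows that $\int_0^Tm(0+,t)\dd t\ge\kappa T$.

For each $t\in[0,T]$ the function $m(\cdot,t)$ is nondecreasing and belongs to
$W^{1,2}_{loc}((0,R])$. The convergence $m_\eps(r,t)\to m(r,t)$ for all $r\in(0,R]$ therefore
means that $\ue(\cdot,t)\overset\star\rightharpoonup\theta(t)\delta_0+u(\cdot,t)$, where
\[
\theta(t):=\frac\mu Mm(0+,t)\qquad\text{and}\qquad
u(x,t):=\frac{\mu\,m_r(|x|,t)}{M\,|\partial B_1(0)|\,|x|^{n-1}} .
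\]
Here $0\le u(\cdot,t)\in L^1(\Omega)$, and since $M<1$ we have
$\int_0^T\theta(t)\dd t\ge\kappa T\mu$.
\end{proof}

\end{document}
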